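\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\conF}{{\mathsf F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\chc}{{\check c}}
\newcommand{\chs}{{\check s}}
\newcommand{\Eu}{{\mathrm{Eu}}}
\newcommand{\chEu}{{\check{\mathrm E}\mathrm u}}
\newcommand{\pt}{{\mathrm{pt}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Segre}{Segre}
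\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\SM}{SM}

\begin{document}
\title{The cone of Segre-MacPherson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann, and Su showed that, when the tangent bundle
of $X$ is globally generated, constructible functions with effective
characteristic cycle have effective signed Segre-MacPherson classes. We
determine which classes occur. On a flag manifold they are precisely the
non-negative integer combinations of the signed Segre-Mather classes of
Schubert varieties. We compute the closed cone they span for every
complete $X$ with globally generated tangent bundle, and for every
projective $X$ with nef tangent bundle satisfying the Campana-Peternell
conjecture. The resulting inequalities lift to non-negative zero-cycles on
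the support of the function, while the corresponding statement for cycles
of positive dimension is false. We also show that effectivity only requires
global generation relative to a curve. The main tool is an equivariant
degeneration formula valid for any action of a connected solvable group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
We work over $\C$, and varieties are reduced and irreducible. Let $X$ be a
nonsingular variety of dimension $n$ and $Z\subseteq X$ a closed subset.
MacPherson's transformation assigns to a constructible function $\varphi$
on $Z$ a class $c_*(\varphi)$ in the Chow group $A_*(Z)$. Multiplying its
$k$-dimensional part by $(-1)^k$ for all $k$ gives a class
$\chc_*(\varphi)$, and
\[
\chs_*(\varphi,X):=c(T^*X|_Z)^{-1}\cap\chc_*(\varphi)\in A_*(Z)
\]
is the {\em signed Segre-MacPherson (SM) class\/} of $\varphi$.

For a closed subvariety $V$ put $\chEu_V:=(-1)^{\dim V}\Eu_V$, where
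$\Eu_V$ is the local Euler obstruction. The characteristic cycle
$\CC(\chEu_V)$ is the conormal space $T^*_VX$. We write $\conF^+(Z)$ for
the monoid generated by the functions $\chEu_V$ with $V\subseteq Z$, that
is, for the functions with non-negative characteristic cycle. It contains
the stalkwise Euler characteristics of perverse sheaves on $Z$. In
particular it contains $(-1)^{\dim U}\one_U$ whenever $U$ is nonsingular
and $U\hookrightarrow Z$ is an affine inclusion. A class is
{\em non-negative\/} if a non-negative cycle represents it, and
{\em effective\/} if this cycle can be taken nonzero.

The main theorem of Aluffi, Mihalcea, Sch\"urmann, and Su
\cite[Theorems~1.1 and~2.2]{AMSS22} states that {\em if $TX$ is globally
generated and $0\ne\varphi\in\conF^+(Z)$, then $\chs_*(\varphi,X)$ is
effective.} Our aim is to replace `effective' by the best possible
conclusion.

Let $F=G/P$ be a flag manifold, with $G$ semisimple. Fix a Borel subgroup
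$B\subseteq G$, and denote the Schubert cells by $F_w^\circ$ and their
closures by $F_w$. The signed Segre-Mather classes
\[
\sigma_w:=\chs_*(\chEu_{F_w},F)=[F_w]+\text{terms of lower dimension}
\]
form a basis of $A_*(F)$. They are effective by the theorem just quoted.
Here is our main result.

\begin{theorem}\label{thm:main}
Let $X=F\times Y$, where $F$ is a flag manifold (possibly a point) and $Y$
is a nonsingular variety. Assume that there is a smooth morphism from $Y$
to a point or to a nonsingular curve whose relative tangent bundle is
globally generated.

(a) Let $Z\subseteq Y$ be closed and $0\neq\varphi\in\conF^+(F\times Z)$.
Then
\[
\chs_*(\varphi,X)=\sum_w\sigma_w\times\beta_w
\quad\text{in } A_*(F\times Z),
\]
where all $\beta_w\in A_*(Z)$ are non-negative and at least one is
effective.

(b) For $X=F$, the set of classes $\chs_*(\varphi,F)$ with
$\varphi\in\conF^+(F)$ is exactly $\bigoplus_w\Z_{\ge0}\,\sigma_w$.
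\end{theorem}

When $F$ and the base are both points, (a) is the theorem of
\cite{AMSS22}. In general the hypothesis is weaker: it holds for
$Y=C\times A$ with $C$ any nonsingular curve and $A$ an abelian variety, so
$TX$ need not even be nef. The conclusion is stronger, since the classes
$\sigma_w$ replace the classes $[F_w]$.

For $X$ complete, let $\SM(X)\subseteq H_*(X,\R)$ be the closed convex cone
spanned by the classes $\chs_*(\varphi,X)$ with $\varphi\in\conF^+(X)$. Let
$\Psef(X)$ be the closed convex cone spanned by subvarieties of all
dimensions. By \cite{BR62}, a complete variety with globally generated
tangent bundle is a product $F\times A$ with $A$ abelian. We compute
$\SM(X)$ for these products and for their twisted forms.

\begin{theorem}\label{thm:cone}
Let $E$ be a principal $B$-bundle on an abelian variety $A$, such that the
line bundles associated with the characters of $B$ lie in
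$\mathrm{Pic}^0(A)$. Let $p:X=E\times^BF\to A$ be the associated flag
bundle, and let $\sigma_w^E$ be the signed SM class of
$\chEu_{E\times^BF_w}$. Then
\[
\SM(X)=\Big\{\sum_w\sigma^E_w\cdot p^*\beta_w\ \Big|\
\beta_w\in\Psef(A)\Big\}.
\]
In particular, $\SM(F\times A)=\bigoplus_w\sigma_w\times\Psef(A)$.
\end{theorem}

The inclusion $\SM(F\times A)\subseteq\Psef(F\times A)$ given by
\cite{AMSS22} is therefore strict unless $F$ is a product of projective
lines (Corollary~\ref{cor:strict}). If the Campana-Peternell conjecture
holds, Theorem~\ref{thm:cone} determines $\SM(X)$ for all projective $X$
with nef tangent bundle (Remark~\ref{rmk:nef}).

These statements concern classes on subsets of the form $F\times Z$. For an
arbitrary support we have the following refinement, where $\{\,\cdot\,\}_k$
denotes the part of dimension $k$.

\begin{theorem}\label{thm:zero}
Let $X=F\times A$ with $A$ abelian, and let $\eta\in A^*(F)$. The following
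are equivalent:

(a) The class $\{\eta\cap\chs_*(\varphi,X)\}_0$ is non-negative in $A_0(Z)$
for every closed $Z\subseteq X$ and every $\varphi\in\conF^+(Z)$.

(b) $\int_F\eta\cap\sigma_w\ge0$ for all $w$.
\end{theorem}

One might hope that Schubert varieties also suffice to test the
non-negativity of $\{\eta\cap\chs_*(\varphi,X)\}_k$ in $A_k(Z)$ for $k>0$.
This is false already for $k=1$ on the quadric threefold
(Example~\ref{ex:fail}).

We also obtain:
\begin{enumerate}
\item[(a)] a sharp lower bound for Segre-Mather classes in terms of
fundamental classes, and non-negative structure constants for the
$\sigma_w$; \S\ref{ss:bounds}.
\item[(b)] all constraints on Euler characteristics of general Schubert
slices; \S\ref{ss:bounds}.
\item[(c)] the exact range of dimensions in which a Segre-Mather class on
$F$ is nonzero; \S\ref{ss:range}.
\item[(d)] a torus-equivariant form of Theorem~\ref{thm:main}(a) on $F$,
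and finite generation on spherical varieties; \S\ref{sec:further}.
\end{enumerate}

For $F=\Pbb^n$, the coefficients in Theorem~\ref{thm:main}(b) are the polar
degrees, and the statement is classical \cite{Pie88, FKM83}. The classes
$\sigma_w$ in cominuscule spaces are studied by Mihalcea and Singh
\cite{MS20}. Sch\"urmann, Simpson, and Wang \cite{SSW23} determined the
signs of the structure constants for a different basis, the SM classes of
Schubert {\em cells.} Their argument uses perverse sheaves, which do not
account for all of $\conF^+$.

Our proofs take place on the cotangent bundle. The degeneration of cycles
under a solvable group is due to Hirschowitz \cite{Hir84} and Fulton,
MacPherson, Sottile, and Sturmfels \cite{FMSS95}, and its equivariant form
to Graham \cite{Gra01}. We combine it with Lagrangian specialization
\cite{FKM83, Sab85}. Graham's argument produces correction terms which are
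too large to be Lagrangian, and we cut them down with the moment map. The
outcome is Theorem~\ref{thm:reduction}, which assumes nothing about $TX$.

\section{Degenerations of characteristic cycles; proof of the main
theorem}\label{sec:deg}

\subsection{Conic cycles}\label{ss:conic}
Let a torus $T$, possibly trivial, act on $Z$, and let $N\to Z$ be an
equivariant vector bundle with zero section $\iota$. Let $\C^*$ dilate the
fibers, with character $\hbar$. For a $T$-invariant conic cycle $\Gamma$ in
$N$ set
\[
c^T(\Gamma):=\iota^*[\Gamma]_{T\times\C^*}\big|_{\hbar=1}\in A^T_*(Z).
\]
This is compatible with closed embeddings of the base and with exterior
products. For trivial $T$ it equals $c(N)\cap\Segre(\Gamma)$, where
\[
\Segre(\Gamma)=q_*\Big(\sum_{i\ge0}c_1(\cO(1))^i\cap
[\overline\Gamma]\Big)
\]
and $\overline\Gamma$ is the closure of $\Gamma$ in the projective
completion $q:\Pbb(N\oplus\one)\to Z$. The formula of Sabbah and Ginzburg
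\cite{Sab85, Gin86} (see \cite[Theorem~2.1]{AMSS22}) reads
\begin{equation}\label{eq:sabbah}
\chc_*(\varphi)=c(\CC(\varphi)),\qquad
\chs_*(\varphi,X)=\Segre(\CC(\varphi)).
\end{equation}
For $T$-invariant $\varphi$ we put $\chc^T_*(\varphi):=c^T(\CC(\varphi))$.
This is the signed version of Ohmoto's equivariant class \cite{Ohm06}. See
\cite{AMSS23} for these facts.

Characters are identified with equivariant Chern classes in such a way that
\begin{equation}\label{eq:div}
[\dv f]=\chi\cap[V]\qquad\text{if } f(gx)=\chi(g)f(x),
\end{equation}
for a nonzero rational function $f$ on an invariant variety $V$
\cite{Bri97}. We work in the completion $\prod_kA_k^T(Z)$, on which
$1-\chi$ is invertible.

Let $\theta$ be the tautological one-form on $T^*X$. A variety equipped
with a morphism to $T^*X$ is called {\em isotropic\/} if the pullback of
$\theta$ vanishes on its nonsingular locus. This property passes to
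closures of images, by generic smoothness. It also passes to subvarieties,
as one sees in codimension one by normalizing, and then by induction. The
closed conic isotropic subvarieties of $T^*X$ of dimension $n$ are the
conormal spaces. We recall the proof of the specialization principle.

\begin{lemma}\label{lem:spec}
Let $\cV$ be a variety with a morphism to $T^*X$ and a nonconstant morphism
to a nonsingular curve. If the components of the general fiber are
isotropic, so are the components of every fiber.
\end{lemma}

\begin{proof}
We may assume that $\cV$ is normal. Let $D$ be a component of a fiber and
$t$ a local parameter at the corresponding point of the curve. Near a
general point of $D$ there is an analytic coordinate $\tau$ on $\cV$ with
$D=\{\tau=0\}$ and $t=\tau^e$. By hypothesis $\theta\wedge dt=0$. Hence
$\theta\wedge d\tau=0$ away from $D$, and so also along $D$. This says that
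$\theta|_D=0$.
\end{proof}

\subsection{Reduction to invariant functions}

\begin{theorem}\label{thm:reduction}
Let a connected solvable linear algebraic group $S$ act on a nonsingular
variety $X$, preserving a closed subset $Z$. Let $T\subseteq S$ be a torus,
with weights $\alpha_1,\dots,\alpha_r$ on $\Lie S$. For every $T$-invariant
$\varphi\in\conF^+(Z)$ there are $S$-invariant functions
$\varphi_I\in\conF^+(Z)$ such that
\[
\chc_*^T(\varphi)=\sum_{I\subseteq\{1,\dots,r\}}
\Big(\prod_{i\in I}\frac{\alpha_i}{1-\alpha_i}\Big)\,\chc_*^T(\varphi_I).
\]
In particular $\chs_*(\varphi,X)=\chs_*(\varphi_\emptyset,X)$ in $A_*(Z)$.
If $\varphi\ne0$ and the closures of the $S$-orbits in $Z$ are complete,
one can take $\varphi_\emptyset\neq0$.
\end{theorem}

\begin{proof}
Choose closed connected normal subgroups
$1=S_0\subset S_1\subset\dots\subset S_r=S$ with $\dim S_i=i$, one of which
is the unipotent radical. Number the weights so that $T$ acts on
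$\Lie S_i/\Lie S_{i-1}$ by $\alpha_i$. Let $\Lambda=T^*_VX$, with
$V\subseteq Z$ stable under $TS_{i-1}$. We claim that there are
non-negative combinations $\Lambda_\infty$ and $\Lambda'$ of conormal
spaces of $TS_i$-stable subvarieties of $Z$ such that
\begin{equation}\label{eq:step}
(\hbar-\alpha_i)\big([\Lambda]-[\Lambda_\infty]\big)=\alpha_i\,[\Lambda']
\quad\text{in }A_*^{T\times\C^*}(T^*X|_Z).
\end{equation}
This gives
$c^T(\Lambda)=c^T(\Lambda_\infty)+\frac{\alpha_i}{1-\alpha_i}c^T(\Lambda')$.
The stated formula follows by starting from $\CC(\varphi)$ and applying
this identity to all components, for $i=1,\dots,r$ in turn.

If $V$ is $S_i$-stable, take $\Lambda_\infty=\Lambda$ and $\Lambda'=0$.
Assume that it is not.

Suppose first that $S_i/S_{i-1}$ is a torus, so that $\alpha_i=0$. Then
$S_i=\lambda(\C^*)S_{i-1}$ for a cocharacter $\lambda$ of a maximal torus
containing $T$. Let $\cV\subseteq T^*X|_Z\times\Pbb^1$ be the closure of
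$\{(\lambda(t)\xi,t)\mid\xi\in\Lambda,\ t\in\C^*\}$, and let
$\Lambda_\infty$ be the cycle of its fiber over $\infty$. This cycle is
non-negative, conic, $TS_i$-invariant, and of pure dimension $n$. Its
components are conormal spaces by Lemma~\ref{lem:spec}. As $T\times\C^*$
preserves each fiber of $\cV$, we have $[\Lambda]=[\Lambda_\infty]$
equivariantly. Take $\Lambda'=0$.

Now suppose that $S_i$ is unipotent. Choose
$v\in\Lie S_i\smallsetminus\Lie S_{i-1}$ of weight $\alpha_i$, and put
$u(t)=\exp(tv)$. Let $\cV\subseteq T^*X|_Z\times\Pbb^1$ be the closure of
\[
\{(u(t)\xi,t)\mid\xi\in\Lambda,\ t\in\A^1\}\cong\Lambda\times\A^1,
\]
and let $\pr:\cV\to T^*X|_Z$ be the projection, which is proper. Let
$u(\C)$ act on $\Pbb^1$ by translations, $T$ through $\alpha_i$, and
$S_{i-1}\times\C^*$ trivially. Since $S_{i-1}$ is normal, $\cV$ is stable
under $TS_i\times\C^*$. The point $\infty$ is fixed, so the cycle
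$\Lambda_\infty$ of the fiber over it has the required properties, again by
Lemma~\ref{lem:spec}. Applying \eqref{eq:div} to the function $t$ gives
\begin{equation}\label{eq:t}
[\Lambda]-[\Lambda_\infty]=\alpha_i\,\pr_*[\cV].
\end{equation}

Let $v_X$ be the vector field on $X$ defined by $v$, and consider the
regular function $\mu(\xi,t)=\langle\xi,v_X\rangle$ on $\cV$. It does not
vanish identically on $\Lambda$: otherwise $v_X$ would be tangent to $V$,
and $V$ would be $S_i$-stable. It has weight $\hbar-\alpha_i$ and is
invariant under $u(\C)$. It is also invariant under $S_{i-1}$. Indeed,
$\Ad(g)v-v\in\Lie S_{i-1}$ for $g\in S_{i-1}$, and the vector fields of
$\Lie S_{i-1}$ are tangent to each $u(t)V$. Thus $\Lambda':=\pr_*(\dv\mu)$
is a non-negative, conic, $TS_i$-invariant $n$-cycle, and
\begin{equation}\label{eq:mu}
[\Lambda']=(\hbar-\alpha_i)\,\pr_*[\cV].
\end{equation}

We check that the components of $\dv\mu$ are isotropic. For those over
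$\infty$ this is Lemma~\ref{lem:spec}. Since $\theta$ is $u(\C)$-invariant
and vanishes on $\Lambda$, we have $\theta=\mu\,dt$ on a dense open subset
of $\cV$. This identity extends to the nonsingular points of the
normalization of $\cV$ lying over $\A^1$, so $\theta$ vanishes on the
remaining components too. Hence $\Lambda'$ is a combination of conormal
spaces, and \eqref{eq:t} and \eqref{eq:mu} give \eqref{eq:step}.

Finally, if orbit closures are complete, the zero covector at a point of
$V$ has a limit as $t\to\infty$ in both constructions. Then
$\Lambda_\infty\ne0$ at each step.
\end{proof}

\subsection{Varieties fibered over a curve}

\begin{prop}\label{prop:curve}
Let $\pi:Y\to C$ be a smooth morphism to a point or a nonsingular curve,
with globally generated relative tangent bundle. If $Z\subseteq Y$ is
closed and $0\ne\psi\in\conF^+(Z)$, then $\chs_*(\psi,Y)$ is effective in
$A_*(Z)$.
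\end{prop}

\begin{proof}
Let $R$ be the relative cotangent bundle. The line bundle $\cO(1)$ on
$\Pbb(R\oplus\one)$ is globally generated. So every irreducible cone in $R$
has a non-negative Segre class, whose leading term is a positive multiple
of its support. This is the argument of \cite{AMSS22}, and by
\eqref{eq:sabbah} it settles the case where $C$ is a point.

Let $C$ be a curve. We may assume that $\CC(\psi)$ is a single conormal
space $\Lambda$. The line bundle $K=\pi^*T^*C$ is a subbundle of $T^*Y$
with quotient $R$. Deformation to the normal cone of $K$ in $T^*Y$ is a
vector bundle on $Y\times\A^1$, with fibers $T^*Y$ over $t\ne0$ and
$K\oplus R$ over $t=0$. It specializes $\Lambda$ to the normal cone
$C_{\Lambda\cap K}\Lambda\subseteq K\oplus R$ \cite[Chapter~5]{Ful84}. The
two conic cycles have the same Segre class in $A_*(Z)$, since both classes
are restrictions of one class on $Z\times\A^1$.

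Let $\Gamma$ be a component of this normal cone, with support
$V\subseteq Z$. It is stable under separate dilations of $K$ and $R$. As
$K$ has rank one, $\Gamma$ is either $0\oplus\Gamma'$ or
$K|_V\oplus\Gamma'$ for an irreducible cone $\Gamma'\subseteq R$. In the
second case $K|_V\subseteq\Lambda\cap K$, so $K|_V$ is isotropic. This
means that $d\pi$ vanishes on $V$. Thus $V$ lies in a fiber of $\pi$, and
$K|_V$ is trivial. In both cases $\Segre(\Gamma)=\Segre(\Gamma')$, which is
effective.
\end{proof}

The base cannot be replaced by a surface. If $C$ is a complete curve of
genus $g\ge2$, the signed Segre-Mather class of the diagonal in $C\times C$
has degree $2-2g$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} to the action of $B$ on the first factor
of $F\times Y$, with $T$ trivial. As $B$ is transitive on each Schubert
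cell, the $B$-stable closed subvarieties of $F\times Z$ are the products
$F_w\times V$ with $V\subseteq Z$. Therefore
\[
\CC(\varphi_\emptyset)=\sum_w[T^*_{F_w}F]\times\CC(\psi_w)
\]
with $\psi_w\in\conF^+(Z)$, and the $\psi_w$ are not all zero because $F$
is complete. By \eqref{eq:sabbah},
\[
\chs_*(\varphi,X)=\sum_w\sigma_w\times\chs_*(\psi_w,Y).
\]
Now (a) follows from Proposition~\ref{prop:curve}. Taking $Y$ to be a point
gives one inclusion in (b). For the other, $\sum_w\delta_w\sigma_w$ is the
class of $\sum_w\delta_w\chEu_{F_w}$.
\end{proof}

\section{Flag bundles over abelian varieties}\label{sec:abelian}

In this section classes are taken in real homology, identified with
cohomology by Poincar\'e duality. We use the fact that finite push-forwards
and \'etale pullbacks preserve $\conF^+$ \cite[Proposition~7.2]{AMSS22}.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
First let $E$ be trivial. The cone $\bigoplus_w\sigma_w\times\Psef(A)$ is
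closed, and it contains $\SM(F\times A)$ by Theorem~\ref{thm:main}(a).
Conversely, let $V\subseteq A$ be a subvariety of dimension $d$, and let
$[m]$ be multiplication by $m$ on $A$. Then $\psi_m=[m]_*\chEu_V$ lies in
$\conF^+(A)$. Since $TA$ is trivial and $[m]_*$ acts on $H_{2k}(A)$ by
$m^{2k}$,
\[
m^{-2d}\,\chs_*(\psi_m,A)=\sum_{k\le d}m^{2k-2d}\{\chc_*(\chEu_V)\}_k
\longrightarrow[V]\qquad(m\to\infty).
\]
The functions $\chEu_{F_w}\boxtimes\psi_m$ show that
$\sigma_w\times[V]\in\SM(F\times A)$.

For general $E$, we connect $X$ to $F\times A$ by two families. Let
$T\subseteq B$ be a maximal torus. Conjugation by a regular dominant
cocharacter extends to a family of homomorphisms $B\to B$ over $\A^1$,
whose member at $0$ is the projection onto $T$. Applied to $E$, it gives
the first family of flag bundles. This family is trivial over
$\A^1\smallsetminus0$ with fiber $X$, and its special fiber is
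$X_0=E_0\times^TF$, where $E_0$ is the $T$-bundle induced by $E$. The
second family is defined by the Poincar\'e bundles over
$\mathrm{Pic}^0(A)^{\dim T}$, and contains both $X_0$ and $F\times A$. Both
families are trivial Zariski locally on the product of $A$ with the
parameter space.

Transport along a path in these families identifies the rings $H^*(X)$ and
$H^*(F\times A)$, compatibly with $p^*$. The subvarieties
$(E\times^BF_w)|_V$ move in locally trivial families, and so do their
conormal spaces. Hence their signed Segre-Mather classes are identified
with those of $F_w\times V$. In particular $\sigma_w^E$ corresponds to
$\sigma_w\times[A]$. As the classes attached to the $F_w\times V$ span
$\SM(F\times A)$, we get $\SM(F\times A)\subseteq\SM(X)$.

For the reverse inclusion, let $\varphi\in\conF^+(X)$. Specialize
$\CC(\varphi)$ in the relative cotangent bundle of the first family. By
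Lemma~\ref{lem:spec}, applied in local trivializations, the limit is the
characteristic cycle of a function in $\conF^+(X_0)$, and the Segre class
is preserved. The torus $T$ acts on $X_0$, so Theorem~\ref{thm:reduction}
allows us to assume that this function is $T$-invariant.

It remains to treat $\chEu_{V_0}$ for a $T$-stable subvariety
$V_0\subseteq X_0$. The transition functions of the second family take
values in $T$. They therefore preserve every $T$-stable subset of
$F\times A'$, for $A'\subseteq A$ open. Thus $V_0$ determines a $T$-stable
subvariety of $F\times A$, and the two belong to a locally trivial family
of subvarieties in the second family. Their conormal spaces have the same
Segre class, which lies in $\SM(F\times A)$.
\end{proof}

\begin{corol}\label{cor:strict}
We have $\SM(F\times A)=\Psef(F\times A)$ if and only if
$F\cong(\Pbb^1)^m$ for some $m\ge0$.
\end{corol}

\begin{proof}
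By \cite{Hir84, FMSS95},
$\Psef(F\times A)=\bigoplus_w[F_w]\times\Psef(A)$. In $(\Pbb^1)^m$ the
Schubert varieties are nonsingular with trivial normal bundle, so
$\sigma_w=[F_w]$.

In general each Schubert divisor $D$ is pulled back from an ample divisor
on $G/Q$, with $Q$ a maximal parabolic subgroup. If $F$ is not a product of
lines, one such $G/Q$ has dimension at least two, and $D^2$ is effective
and nonzero. Since $D$ is normal, its signed Segre-Mather class begins with
$[D]+D^2$. The expansion of $[D]$ in the basis $\sigma_w$ then has a
negative coefficient, so $[D\times\pt]\notin\SM(F\times A)$.
\end{proof}

\begin{remark}\label{rmk:nef}
Let $X$ be projective with $TX$ nef. By \cite{DPS94, Cao19}, there is a
finite \'etale cover $f:X'\to X$ such that $X'$ is a flat fiber bundle over
an abelian variety, whose fiber is a Fano manifold with nef tangent bundle.
Campana and Peternell \cite{CP91} conjecture that such a fiber is a flag
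manifold. This is known if its dimension is at most five; see \cite{Kan17}.

Suppose that it is a flag manifold. The monodromy is abelian, so after a
further cover its Zariski closure is connected and lies in a Borel
subgroup. Then Theorem~\ref{thm:cone} applies to $X'$. Moreover
$\SM(X)=f_*\SM(X')$, because $f_*$ and $f^*$ commute with $\chs_*$ and
$f_*f^*=\deg f$.

Passing to homology is necessary here. For
$\cO\ne L\in\mathrm{Pic}^0(A)$, the bundle $\Pbb(\cO\oplus L)$ has a
section $Z$ with normal bundle $L$, and the term $c_1(L)\cap[Z]$ of its
signed Segre-Mather class is not non-negative in $A_*(Z)$.
\qede\end{remark}

\section{Flag manifolds}\label{sec:flag}

In this section $X=F$. For $\varphi\in\conF^+(F)$ write
$\chs_*(\varphi,F)=\sum_w\delta_w(\varphi)\,\sigma_w$, so that
$\delta_w(\varphi)\ge0$ by Theorem~\ref{thm:main}.

\subsection{Lower bounds, products, and slices}\label{ss:bounds}

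\begin{corol}\label{cor:lower}
(a) Let $Z\subseteq F$ be a subvariety of class $\sum_wa_w[F_w]$. If
$\varphi\in\conF^+(Z)$ equals $(-1)^{\dim Z}$ on a dense open subset of
$Z$, then $\chs_*(\varphi,F)-\sum_wa_w\sigma_w$ is non-negative in
$A_*(F)$.

(b) Each product $\sigma_u\cdot\sigma_v$ is a non-negative integer
combination of the $\sigma_w$.
\end{corol}

\begin{proof}
(a) The leading term of $\chs_*(\varphi,F)$ is $[Z]$, so
$\delta_w(\varphi)=a_w$ when $\dim F_w=\dim Z$. The other terms
$\delta_w(\varphi)\sigma_w$ are non-negative.

(b) For general $g\in G$, the Schubert stratification is transverse to its
translate by $g$. Hence $(-1)^{n}\chEu_{F_u}\cdot\chEu_{gF_v}$ lies in
$\conF^+(F)$ by \cite[Proposition~7.2]{AMSS22}. Its class is
$\sigma_u\cdot\sigma_v$, because SM classes of transverse functions
multiply \cite[Theorem~1.2]{Sch17}.
\end{proof}

Part (a) applies to both cases of \cite[Theorem~1.1]{AMSS22}, namely
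$\chEu_Z$ and $(-1)^{\dim U}\one_U$ with $Z=\overline U$. Equality holds
for $\chEu_{F_w}$.

Let $F^{v\circ}$ be the opposite Schubert cells, and put
$e_v(\varphi)=\chi(gF^{v\circ},\varphi)$ for general $g\in G$.

\begin{corol}
A family of integers $(e_v)$ equals $(e_v(\varphi))$ for some
$\varphi\in\conF^+(F)$ if and only if
$\sum_ve_v\one_{F_v^\circ}\in\conF^+(F)$.
\end{corol}

\begin{proof}
By \cite[Theorem~1.2]{Sch17}, $e_v(\varphi)$ is the Poincar\'e pairing of
$c_*(\varphi)$ with $c(TF)^{-1}\cap c_*(\one_{F^{v\circ}})$. The latter
classes form the basis dual to the $c_*(\one_{F_v^\circ})$; see
\cite{AMSS23} or \cite[\S1]{SSW23}. So
$\sum_ve_v(\varphi)\one_{F_v^\circ}$ is the unique $B$-invariant function
with the same class as $\varphi$. For $\varphi\in\conF^+(F)$ it is
therefore $\sum_w\delta_w(\varphi)\chEu_{F_w}$, which lies in $\conF^+(F)$.
For the converse, take $\varphi=\sum_ve_v\one_{F_v^\circ}$.
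\end{proof}

\begin{example}\label{ex:quadric}
Let $F$ be the quadric threefold, with hyperplane class $h$. Its Schubert
varieties are a point, a line $\ell$, a quadric cone $D$, and $F$. Their
classes $\sigma_w$ are
\[
[\pt],\qquad[\ell]+[\pt],\qquad[D]+2[\ell],\qquad[F].
\]
Indeed, the normal bundle of $\ell$ has degree $1$. For a surface $Z$, let
$\nu:\widetilde Z\to Z$ be a proper birational map on which the tangent
bundle of the nonsingular locus extends to a subbundle
$\widetilde T\subseteq\nu^*TF$, with quotient $\widetilde N$. Then
\begin{equation}\label{eq:nash}
\chs_*(\chEu_Z,F)=
\nu_*\big((1+c_1(\widetilde N)+c_1(\widetilde N)^2)\cap[\widetilde Z]\big).
\end{equation}
For $D$ we blow up the vertex. If $e$ is the exceptional curve, then
$c_1(\widetilde N)=h-e$, which has square zero.

Consequently an integral class $a[F]+b[D]+c[\ell]+d[\pt]$ comes from
$\conF^+(F)$ if and only if
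\[
a\ge0,\qquad b\ge0,\qquad c\ge2b,\qquad d\ge c-2b.
\]
Effectivity alone gives $a,b,c,d\ge0$.
\qede\end{example}

\subsection{Nonvanishing}\label{ss:range}
Let $\mu:T^*F\to\mathfrak g^*$ be the moment map, where
$\mathfrak g=\Lie G$. Its image is a finite union of nilpotent orbits. For
a subvariety $Z\subseteq F$, let $O_Z$ be the orbit which is dense in
$G\cdot\mu(T^*_ZF)$.

\begin{prop}
The class $\{\chs_*(\chEu_Z,F)\}_k$ is nonzero if and only if
\[
n-\tfrac12\dim O_Z\le k\le\dim Z.
\]
\end{prop}

\begin{proof}
Put $\Lambda=T^*_ZF$ and $O=O_Z$. The class is non-negative, so it is
nonzero exactly when its degree in a projective embedding of $F$ is
positive. These degrees are the bidegrees of the $n$-dimensional variety
$\overline\Lambda\subseteq F\times\Pbb(\mathfrak g^*\oplus\C)$. By
\cite[Theorem~A]{CCLMZ20}, the bidegree of type $(k,n-k)$ is positive if
and only if the two projections have dimensions at least $k$ and $n-k$. So
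it suffices to show that $\dim\mu(\Lambda)=\frac12\dim O$. We adapt the
usual proof that $\mu$ is semismall, cf.~\cite[Chapter~3]{CG97}.

Let $M$ be the nonsingular locus of $\overline{G\Lambda}\cap\mu^{-1}(O)$.
It is $G$-stable, and open and dense in $\overline{G\Lambda}$, so it meets
$\Lambda$. The map $M\to O$ is smooth, say of relative dimension $f$. The
symplectic form $\omega=d\theta$ vanishes on its fibers, since their
closures are projective and holomorphic one-forms on projective manifolds
are closed. The tangent spaces of $M$ are spanned by those of the fibers
and those of the $G$-orbits, and these are $\omega$-orthogonal by the
definition of $\mu$. Hence $\omega|_M$ is, up to sign, the pullback of the
Kirillov-Kostant form on $O$.

It follows that $\mu(\Lambda\cap M)$ is isotropic for that form, so
$\dim\mu(\Lambda)\le\frac12\dim O$. It also follows that the fibers are
$\omega$-orthogonal to $M$, so $f\le2n-\dim O-f$. Thus
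$\dim\mu(\Lambda)\ge n-f\ge\frac12\dim O$.
\end{proof}

\section{Cycles on the support}\label{sec:zero}

Theorem~\ref{thm:zero} is a consequence of the following construction.

\begin{prop}\label{prop:polar}
Let $X=F\times A$ with $A$ abelian, let $Z\subseteq X$ be closed, and let
$\varphi\in\conF^+(Z)$. There are non-negative classes $P_w\in A_0(Z)$ such
that, for all $\eta\in A^*(F)$,
\[
\{\eta\cap\chs_*(\varphi,X)\}_0=
\sum_w\Big(\int_F\eta\cap\sigma_w\Big)P_w.
\]
\end{prop}

\begin{proof}
Write $T^*A=A\times L$ with $L$ a vector space, and let $j:Z\to F\times Z$
be the graph of the projection to $F$. The vector bundle
$N=T^*F\times L\times Z$ over $F\times Z$ satisfies $j^*N=T^*X|_Z$. So
$\CC(\varphi)$ defines a non-negative conic $n$-cycle $\Gamma$ in $N$, with
$c(\Gamma)=j_*\chc_*(\varphi)$. The projection $Z\to A$ gives a morphism
$N\to T^*F\times T^*A$, for which the components of $\Gamma$ are isotropic.

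Let $B$ act on $N$ through $T^*F$ only. The morphism just defined is
equivariant. Take successive limits at $t=\infty$ as in the proof of
Theorem~\ref{thm:reduction}, with $T$ trivial. We obtain a non-negative
$B$-invariant conic cycle $\Gamma'$ with the same $\C^*$-equivariant class
as $\Gamma$. Its components are isotropic by Lemma~\ref{lem:spec}. The
vector field of any $v\in\Lie B$ is tangent to them, and contracting it
with $\theta$ gives the function $\langle\xi,v_F\rangle$, where
$\xi\in T^*F$. This function must therefore vanish on $\Gamma'$. Hence
$\Gamma'$ is supported on $M\times Z$, where
\[
M=\bigsqcup_w\ T^*_{F_w^\circ}F\times L.
\]

The pieces of this decomposition are the strata of a filtration by closed
subsets. Each is a vector bundle over an affine space and has dimension
$n$. Their closures $M_w=T^*_{F_w}F\times L$ are thus the components of
$M$. By excision and homotopy invariance,
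\begin{equation}\label{eq:kunneth}
[\Gamma']=\sum_{w,k}\hbar^k\,[M_w]\times a_{w,k}
\quad\text{in }A_n^{\C^*}(M\times Z),
\end{equation}
for some $a_{w,k}\in A_k(Z)$. Push this forward to $N$, restrict to the
zero section, and set $\hbar=1$:
\[
j_*\chc_*(\varphi)=\sum_{w,k}\chc_*(\chEu_{F_w})\times a_{w,k}.
\]
Capping with $\eta\,c(T^*F)^{-1}$ and projecting to $Z$ gives the stated
formula with $P_w=a_{w,0}$.

Forgetting the $\C^*$-action in \eqref{eq:kunneth}, we get
$[\Gamma']=\sum_w[M_w]\times P_w$ in $A_n(M\times Z)$. A general point
$x\in M_w$ is a nonsingular point of $M$, so $P_w$ is the Gysin restriction
of $[\Gamma']$ to $\{x\}\times Z$. Since $\dim\Gamma'=\dim M_w$, the fiber
of $\Gamma'$ over a general $x$ is finite. The intersection is therefore
proper, and $P_w$ is non-negative \cite[Proposition~7.1]{Ful84}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Proposition~\ref{prop:polar} shows that (b) implies (a). For the converse,
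take $Z=F_w\times\pt$ and $\varphi=\chEu_Z$.
\end{proof}

\begin{example}\label{ex:fail}
Let $F$ be the quadric threefold and $\eta=1-h$. By
Example~\ref{ex:quadric}, the four classes $\{\eta\cap\sigma_w\}_1$ are
$0$, $[\ell]$, $0$, $0$. We exhibit a surface $Z$ for which no positive
multiple of $\{\eta\cap\chs_*(\chEu_Z,F)\}_1$ is non-negative in $A_1(Z)$.

Realize $F$ as the space of binary quartics whose quadratic invariant
vanishes, and let $Z$ consist of those with a root of multiplicity at least
three. The map
\[
\nu:\Pbb^1\times\Pbb^1\to Z,\qquad(a,b)\mapsto(x-a)^3(x-b),
\]
is bijective and birational. It therefore identifies $A_1(Z)$ with
$\mathrm{Pic}(\Pbb^1\times\Pbb^1)=\Z^2$, preserving non-negativity. We have
$\nu^*h=(3,1)$, and
\[
\partial_b\nu=-(x-a)^3,\qquad
\partial_a\nu-3\,\partial_b\nu=-3(a-b)(x-a)^2.
\]
So $\wedge^2d\nu$ vanishes to order one along the diagonal and nowhere
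else. By $\mathrm{SL}_2$-equivariance, the image of $d\nu$ saturates to a
subbundle $\widetilde T$, with $c_1(\widetilde T)=(2,2)+(1,1)$. Thus
$c_1(\widetilde N)=(9,3)-(3,3)=(6,0)$. By \eqref{eq:nash},
\[
\{\eta\cap\chs_*(\chEu_Z,F)\}_1=(6,0)-(3,1)=(3,-1),
\]
which has the asserted property.
\qede\end{example}

\section{Further applications}\label{sec:further}

\subsection{Equivariant classes}
Let $T\subseteq B$ be a maximal torus, and call positive the roots
occurring in $\Lie B$. Put
$\chs^T_*(\varphi,F)=c^T(T^*F)^{-1}\cap\chc^T_*(\varphi)$ and
$\sigma_w^T=\chs^T_*(\chEu_{F_w},F)$. Theorem~\ref{thm:reduction} with
$S=B$ gives the following.

\begin{corol}\label{cor:equiv}
For every $T$-invariant $\varphi\in\conF^+(F)$ there are non-negative
integers $m_{w,I}$, with $I$ ranging over sets of positive roots, such that
\[
\chs_*^T(\varphi,F)=\sum_{w,I}m_{w,I}
\Big(\prod_{\alpha\in I}\frac{\alpha}{1-\alpha}\Big)\sigma_w^T.
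\]
\end{corol}

This applies for instance to the Segre-Mather classes of Richardson
varieties and of torus orbit closures. For $\varphi=\chEu_Z$, the terms of
top dimension recover Graham's positivity theorem \cite{Gra01} for $[Z]_T$.
Fractions of the same kind occur in the puzzle formulas of Knutson and
Zinn-Justin \cite{KZJ21} for Schubert cells.

\begin{example}
Let $F=\Pbb^1$, with $B$-fixed point $p$ and second $T$-fixed point $q$.
For $\Lambda=T_q^*F$, the proof of Theorem~\ref{thm:reduction} yields
$\Lambda_\infty=T^*_pF$ and $\Lambda'=T^*_FF+2\,T^*_pF$. Hence
\[
\chs_*^T(\one_q,F)=\sigma^T_p+
\frac{\alpha}{1-\alpha}\big(\sigma^T_F+2\sigma^T_p\big).
\]
So the denominators in Corollary~\ref{cor:equiv} cannot be removed.
\qede\end{example}

\subsection{Spherical varieties}
If a connected solvable group has finitely many orbits, its stable closed
subvarieties are the orbit closures. Theorem~\ref{thm:reduction} then takes
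the following form, which applies to all nonsingular toric and spherical
varieties.

\begin{corol}
Let a connected solvable linear algebraic group act on a nonsingular
variety $X$, with finitely many orbits on a stable closed subset $Z$. Then
the monoid of classes $\chs_*(\varphi,X)\in A_*(Z)$ with
$\varphi\in\conF^+(Z)$ is generated by the classes $\chs_*(\chEu_V,X)$ of
the orbit closures $V\subseteq Z$. In particular, all its elements are
non-negative if and only if these finitely many classes are.
\end{corol}

\end{document}
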